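\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remk}[lem]{Remark}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\ff{\mathbb{F}}
\def\hh{\mathbb{H}}
\def\ZZ{\mathcal{Z}}
\def\pp{\mathfrak{p}}
\def\PP{\mathfrak{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cen}{Cen}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Cores of Subgroups and SSN Groups with One Matrix Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Wedderburn component of the rational group algebra of a finite group $G$ is called a matrix component if it is not a division ring. In their work on nilpotent decomposition in $\zz[G]$, Jespers and Sun listed the SSN groups that have exactly one matrix component. We give a short proof of this classification, based on the observation that the kernel of a unique matrix component is the core of every non-normal subgroup. We need neither the classification of SSN groups, nor that of the $p$-groups whose non-cyclic subgroups are normal, nor Shoda pairs, nor Amitsur's theorem. The proof also shows that one family in the list must be enlarged: for instance, the group $C_3^5\rtimes C_{121}$ was omitted.

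\medskip\noindent
Keywords: rational group algebra, matrix component, nilpotent decomposition, SSN group, Dedekind group, cyclic algebra.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group. The algebra $\qq[G]$ is a direct sum of simple algebras $M_n(D)$ with $D$ a division ring, and those with $n\geq 2$ are its \emph{matrix components}. The group $G$ has the \emph{nilpotent decomposition property} (ND) if $\alpha e\in\zz[G]$ whenever $\alpha\in\zz[G]$ is nilpotent and $e\in\qq[G]$ is a central idempotent. Hales, Passi and Wilson \cite{HPW} showed that ND follows from the multiplicative Jordan decomposition property of $\zz[G]$. Liu and Passman \cite{LP09} derived from ND the following condition, now called \emph{SN}: if $N\trianglelefteq G$, $Y\leq G$ and $N\not\subseteq Y$, then $YN\trianglelefteq G$. A group is \emph{SSN} if it satisfies SN together with all its subgroups.

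Clearly $G$ has ND when $\qq[G]$ has at most one matrix component. In the two main theorems of \cite{JS}, Jespers and Sun determined the nilpotent and the non-nilpotent SSN groups with exactly one. Their proof starts from the classification of SSN groups by Liu and Passman \cite{LP16}, and from that of the $p$-groups whose non-cyclic subgroups are normal by Bo\v{z}ikov and Janko \cite{BJ}. The resulting families are examined one at a time, using strong Shoda pairs, specially constructed nilpotent elements and Amitsur's theorem on finite subgroups of division rings \cite{Ami}. Janssens and Margolis \cite{JM}, also building on \cite{LP16}, later described the SN groups and decided ND outside one family. We know of no second proof of the theorems of Jespers and Sun.

In this article we prove both theorems directly, as Theorems~\ref{thmNil} and~\ref{thmNonNil}. The main point is Lemma~\ref{lemCore}: if there is only one matrix component, then all non-normal subgroups of $G$ have the same core. This is restrictive enough to produce the groups without a list to start from. We quote only the classical facts stated in Section~\ref{secPre}. The deepest is the local-global principle for the Schur index, on which Amitsur's theorem also rests.

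One correction is necessary. In the family $C_p^n\rtimes C_t$ with $t=(p^n-1)/(p-1)$, the non-nilpotent theorem of \cite{JS} requires $t$ to be prime. With this requirement the theorem is false, as $C_3^5\rtimes C_{121}$ shows (Example~\ref{exmp121}). Theorem~\ref{thmNonNil} gives the right condition, which agrees with the original one for prime $t$. All other assertions of the two theorems are proved as they stand.

Several ideas come from earlier work. The nilpotent element in Lemma~\ref{lemCore}, and the comparison of cosets in its support, are those of \cite[Proposition~2.5]{LP09}. The two cases that the lemma leads to belong to classes studied by Baer \cite{Bae} (all proper quotients are Dedekind) and Blackburn \cite{Bla} (the non-normal subgroups intersect nontrivially); we do not use their results. The $p$-groups of Lemma~\ref{lemCentre} and the Frobenius groups of Theorem~\ref{thmNonNil} also occur in the work of Dolfi and Yadav \cite{DY} on Galois conjugate characters. Other borrowings are indicated where they are made.

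After the preliminaries, Section~\ref{secCore} establishes the lemma on cores and its consequences. Nilpotent groups are treated in Section~\ref{secNil} and the remaining groups in Section~\ref{secNonNil}.

\section{Preliminaries}\label{secPre}

For $Y\leq G$, let $\widehat Y$ be the sum of the elements of $Y$ and let $\widetilde Y=\widehat Y/|Y|$. The \emph{core} of $Y$ is the largest normal subgroup of $G$ contained in $Y$. A group is \emph{Dedekind} if all its subgroups are normal. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and use $\ZZ(G)$ for the center, $\circ$ for a central product and $\langle g\rangle_n$ for a cyclic group of order $n$. Further, $\xi_n$ is a primitive $n$-th root of unity, $\ord_m(a)$ is the order of $a$ modulo $m$, and $v_q$ is the $q$-adic valuation. With $\hh$ the rational quaternions, $\qq[Q_8]\simeq4\qq\oplus\hh$ and $\qq[D_8]\simeq4\qq\oplus M_2(\qq)$.

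\begin{prop}\label{propClassical}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite[III.7.12]{Hup}} A nonabelian Dedekind group has the form $Q_8\times A$, with $A$ abelian and without elements of order $4$. Hence a Dedekind $p$-group with cyclic center is cyclic or $Q_8$.
\item[(ii)] \textup{\cite[III.8.2]{Hup}} A $p$-group with a single subgroup of order $p$ is cyclic or generalized quaternion.
\item[(iii)] \textup{\cite{PW}} If $A$ is abelian, then $\qq[A]\simeq\bigoplus_C\qq(\xi_{|C|})$, where $C$ runs over the cyclic subgroups of $A$.
\item[(iv)] \textup{\cite{FGS}} For odd $m$, the algebra $\hh\otimes\qq(\xi_m)$ is $M_2(\qq(\xi_m))$ if $\ord_m(2)$ is even, and a division ring otherwise.
\end{enumerate}
\end{prop}

Let $E/F$ be a cyclic extension of number fields of degree $d$, with Galois group $\langle\sigma\rangle$, and let $\zeta\in F^\times$. The \emph{cyclic algebra} $(E/F,\sigma,\zeta)$ is $\bigoplus_{i=0}^{d-1}Eu^i$, where $u^d=\zeta$ and $u\lambda=\sigma(\lambda)u$ for $\lambda\in E$. It is central simple over $F$, and isomorphic to $M_d(F)$ if $\zeta=1$. For a place $\pp$ of $F$ and a place $\PP$ of $E$ above it, let $m_\pp$ be the order of $\zeta$ in $F_\pp^\times$ modulo the norms from $E_\PP^\times$. This number divides $d$.

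\begin{prop}[{\cite[\S\S30--32]{Rei}, \cite[Chapter V]{Ser}}]\label{propLocal}
The algebra $(E/F,\sigma,\zeta)$ is a division ring if and only if the least common multiple of all $m_\pp$ is $d$. Let $\pp$ be a finite place at which $\zeta$ is a unit. If $\pp$ is unramified in $E$, then $m_\pp=1$. If $\pp$ is totally and tamely ramified, then $m_\pp$ is the order of $\zeta$ modulo $d$-th powers in the multiplicative group of the residue field.
\end{prop}

\section{Matrix Components, Cores and Property SN}\label{secCore}

Suppose that $Y\leq G$ is not normal, and choose $y\in Y$ and $g\in G$ with $y^g\notin Y$. The cosets $gY$ and $ygY$ are disjoint and $\widehat Y(1-y)=0$. Therefore
\begin{equation}\label{eqAlpha}
\alpha=(1-y)g\widehat Y=g\widehat Y-yg\widehat Y
\end{equation}
is nonzero and $\alpha^2=0$. So if $G$ is not Dedekind, then $\qq[G]$ has a matrix component.

We say that $G$ \emph{has one matrix component} if $\qq[G]$ has exactly one. In that case $e$ always denotes its identity element, and
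\[K=\{g\in G\mid ge=e\}\]
its kernel.

\begin{lem}\label{lemCore}
If $G$ has one matrix component, then $K$ is the core of every non-normal subgroup of $G$.
\end{lem}

\begin{proof}
Let $Y$ be non-normal with core $N$, and take $\alpha$ as in \eqref{eqAlpha}. Being nilpotent, $\alpha$ vanishes in every component that is a division ring, so $\alpha=\alpha e$. Hence $\alpha k=\alpha$ for $k\in K$. Comparing the terms with coefficient $+1$ gives $gYk=gY$, so $k\in Y$. As $K$ is normal, $K\subseteq N$.

On the other hand, $\alpha e\widetilde N=\alpha\widetilde N=\alpha\neq0$. Since $\widetilde N$ is a central idempotent and $e$ is a primitive one, $e\widetilde N=e$. Thus $N\subseteq K$.
\end{proof}

\begin{cor}\label{corCore}
Let $G$ be a non-Dedekind group with one matrix component.
\begin{enumerate}
\item[(i)] A subgroup that does not contain $K$ is normal.
\item[(ii)] If $N\trianglelefteq G$ and $N\not\subseteq K$, then $G/N$ is Dedekind.
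\item[(iii)] $K$ is trivial or cyclic of prime power order.
\item[(iv)] $\ZZ(G/K)$ is cyclic.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) are the two inclusions of the lemma. Some cyclic subgroup of prime power order is non-normal and so contains $K$, which gives (iii). Finally, $\ZZ(G/K)$ embeds in the center of $\qq[G]e$, which is a field.
\end{proof}

The next observation is a special case of \cite[Lemma~2.1]{LP16}.

\begin{lem}\label{lemFactor}
If $H\times N$ has \textup{SN} and $N\neq1$, then $H$ is Dedekind.
\end{lem}

\begin{proof}
For $Y\leq H$ the subgroup $YN$ is normal, and hence so is $Y=YN\cap H$.
\end{proof}

Non-solvable groups will be excluded by a sign argument.

\begin{lem}\label{lemMinimal}
If $G$ has one matrix component, then each minimal normal subgroup $P$ of $G$ has prime power order, and so is elementary abelian.
\end{lem}

\begin{proof}
Suppose that $|P|$ has at least two prime divisors. Let $r$ be any of them, and let $Y$ be a Sylow $r$-subgroup of $P$. In a component that is a division ring, the idempotent $\widetilde Y$ becomes $1$ if $Y$ lies in the kernel, and $0$ otherwise. The same holds for $\widetilde P$, and the kernel contains $Y$ if and only if it contains $P$. So the nonzero idempotent $\widetilde Y-\widetilde P$ lies in $\qq[G]e$. Let $\theta$ be the character of the simple $\qq[G]e$-module, and let $\pi_Y$, $\pi_P$ be the permutation characters of $G$ on $G/Y$, $G/P$. Then $\qq[G](\widetilde Y-\widetilde P)$ has character
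\[\pi_Y-\pi_P=c\,\theta\qquad\text{for some }c>0.\]

Let $g\in P$ have prime order, so that $\pi_P(g)=[G:P]$. If this order is not $r$, then $\pi_Y(g)=0$ and $\theta(g)<0$. If it is $r$, then $g$ fixes a point in each of the $[G:P]$ orbits of $P$ on $G/Y$, because their length $[P:Y]$ is prime to $r$. In this case $\theta(g)\geq0$. But $\theta$ does not depend on $r$, and for a fixed $g$ both choices of $r$ are available. This is a contradiction.
\end{proof}

\section{Nilpotent SSN Groups with One Matrix Component}\label{secNil}

We first consider $p$-groups that are not Dedekind, then Dedekind groups, and then state the result. For a prime $p$ and integers $m\geq2$, $n\geq1$, put
\[G_{p,m,n}=\langle a,b\mid a^{p^m}=b^{p^n}=1,\ a^b=a^{1+p^{m-1}}\rangle.\]
In particular $G_{2,2,1}=D_8$ and $G_{2,2,2}=C_4\rtimes C_4$.

\subsection{$p$-Groups that are not Dedekind}

In the next two lemmas, $G$ is a non-Dedekind SSN $p$-group with one matrix component. We put $Z=\ZZ(G)$.

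\begin{lem}\label{lemFaithful}
If $K=1$, then $G$ is $D_8\circ Q_8$, or $G_{p,m,1}$, or $G_0\circ Z$ with $G_0$ nonabelian of order $p^3$, $Z$ cyclic, $G_0\cap Z=\ZZ(G_0)$ and $|Z|>2$.
\end{lem}

\begin{proof}
By Corollary~\ref{corCore}, $Z$ is cyclic and $G/\langle z\rangle$ is Dedekind, where $z\in Z$ has order $p$. Suppose that $G/\langle z\rangle$ is nonabelian. Then $p=2$, and this quotient is generated by its elements of order $4$, which all have the same square $w\langle z\rangle$. Any preimage $g$ of such an element commutes with $w\in\{g^2,g^2z\}$, so $w\in Z$. Thus $Z$ contains all squares, $G'\subseteq Z$, and $[g,h]^2=[g^2,h]=1$ for all $g,h\in G$. This forces $G'\subseteq\langle z\rangle$, a contradiction. Hence $G'=\langle z\rangle$. In particular all $p$-th powers are central, since $[g^p,h]=[g,h]^p=1$.

A non-normal subgroup has trivial core, so it contains a non-central element $c$ of order $p$. Choose $g$ with $[g,c]\neq1$, and put $G_1=\langle c,g\rangle Z$ and $H=\cen_G(G_1)$. Then $[G_1:Z]=p^2$ and $G_1\cap H=Z$. Also $[G:H]\leq p^2$, as $c$ and $g$ have $p$ conjugates each. Therefore $G=G_1H$ and $\ZZ(H)=Z$. Lemma~\ref{lemFactor}, applied to the subgroup $H\times\langle c\rangle$, shows that $H$ is Dedekind. So $H\simeq Q_8$ or $H=Z$.

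If $H\simeq Q_8$, then $G_1$ has order $8$ and contains a non-central involution, whence $G=D_8\circ Q_8$. Let $H=Z$, so that $G=G_1$. If $g^p$ generates $Z$, then $\langle g\rangle$ has index $p$ and contains $z$. Replacing $c$ by a suitable power, we get the presentation of $G_{p,m,1}$ with $a=g$ and $b=c$. Otherwise $g^p=u^p$ for some $u\in Z$. Then $G_0=\langle c,gu^{-1}\rangle$ is nonabelian of order $p^3$ and $G=G_0\circ Z$. If here $|Z|=2$, then $G=D_8=G_{2,2,1}$.
\end{proof}

\begin{lem}\label{lemKernel}
If $K\neq1$, then $G$ is $Q_{16}$, $Q_8\times C_4$ or $C_4\rtimes C_4$.
\end{lem}

\begin{proof}
Let $\langle z\rangle$ be the subgroup of order $p$ of the cyclic normal subgroup $K$. Every other subgroup of order $p$ is also normal, by Corollary~\ref{corCore}(i). So $\Omega=\{g\in G\mid g^p=1\}$ is a central subgroup. Since $K$ and $\ZZ(G/K)$ are cyclic, $|\Omega|\leq p^2$.

If $|\Omega|=p$, then $G=\langle a,b\rangle$ is generalized quaternion of order at least $16$, with $\langle a\rangle$ of index $2$. As $G/\langle a^4\rangle\simeq D_8$ and $\langle b\rangle$ is not normal, Corollary~\ref{corCore} gives $\langle a^4\rangle\subseteq K\subseteq\langle b\rangle$. Hence $a^8=1$ and $G=Q_{16}$.

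Now let $|\Omega|=p^2$, and take distinct subgroups $U_1,U_2\neq\langle z\rangle$ of order $p$. Let $N_i$ be maximal among the normal subgroups that contain $U_i$ but not $z$. Then $D_i=G/N_i$ is Dedekind by Corollary~\ref{corCore}(ii), and it has a unique minimal normal subgroup. So $D_i$ is cyclic or $Q_8$. From $N_i\cap\Omega=U_i$ we get $N_1\cap N_2=1$. Thus $G$ is a subgroup of $D_1\times D_2$ that projects onto both factors. As $G$ is nonabelian, we may assume that $D_1=Q_8=\langle i,j\rangle$ and $p=2$. Writing $-1$ for the involution of either factor, we have $\Omega=\{\pm1\}\times\{\pm1\}\supseteq G'$. The quotient $G/U_1$ is a nonabelian Dedekind $2$-group, so its squares lie in its commutator subgroup. Hence all squares of $G$ lie in $G'U_1\subseteq\Omega$, and $D_2$ is $C_2$, $C_4$ or $Q_8$.

If $D_2=C_2$, then $G=Q_8\times C_2$ is Dedekind, which is excluded. Let $D_2=\langle c\rangle_4$. Either $G=Q_8\times C_4$, or $G/\Omega$ is the graph of a surjection $Q_8/\{\pm1\}\to C_4/\{\pm1\}$. In the second case, for a suitable choice of $i$ and $j$, we have $G=\langle(i,1)\rangle\rtimes\langle(j,c)\rangle=C_4\rtimes C_4$.

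Finally let $D_2=Q_8$, and put $V=Q_8/\{\pm1\}$. The subspace $G/\Omega$ of $V\times V$ projects onto both factors, so it contains the graph of an automorphism of $V$. This automorphism lifts to $Q_8$, and so we may assume that $G$ contains the diagonal $\Delta\simeq Q_8$. Then $G=\Delta N_1$ with $N_1\subseteq1\times Q_8$. Since $G\not\simeq Q_8\times C_2$, the group $N_1$ has an element of order $4$, say $(1,i)$. In $L=\langle\Delta,(1,i)\rangle$ the subgroup $\langle(i,i)\rangle$ is normal. Its product with $\langle(j,j)\rangle$ is $\Delta$, which is not normal in $L$ because $(1,i)$ conjugates $(j,j)$ to $(j,-j)$. So $L$ does not have SN, a contradiction.
\end{proof}

For the converse we use the following standard computation.

\begin{lem}\label{lemCentre}
Let $G$ be a $p$-group with $|G'|=p$ and cyclic center $Z$. Then $\qq[G](1-\widetilde{G'})$ is the only non-commutative component of $\qq[G]$. It has dimension $[G:Z]$ over its center $\qq(\xi_{|Z|})$.
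\end{lem}

\begin{proof}
Put $\varepsilon=1-\widetilde{G'}$. The conjugacy class of a non-central element $g$ is $gG'$, and its sum is annihilated by $\varepsilon$. So the center of $\qq[G]\varepsilon$ is the field $\qq[Z]\varepsilon\simeq\qq(\xi_{|Z|})$, and $\qq[G]\varepsilon$ is simple. A transversal of $Z$ gives a basis over this field. The complement $\qq[G]\widetilde{G'}\simeq\qq[G/G']$ is commutative.
\end{proof}

\subsection{Dedekind groups}

\begin{lem}\label{lemDedekind}
A Dedekind group has one matrix component if and only if it is $Q_8\times C_p$ for an odd prime $p$ with $\ord_p(2)$ even. The component is then $M_2(\qq(\xi_p))$.
\end{lem}

\begin{proof}
We may assume that $G=Q_8\times A$ as in Proposition~\ref{propClassical}(i). Each cyclic subgroup $C$ of $A$ gives one non-commutative component $\hh\otimes\qq(\xi_m)$, where $m$ is the odd part of $|C|$, and there are no others. Since $\ord_{p^a}(2)/\ord_p(2)$ is a power of $p$, Proposition~\ref{propClassical}(iv) shows that this is a matrix component precisely when $\ord_p(2)$ is even for some prime $p\mid m$. If such a prime $p$ divides $|A|$, then the cyclic subgroups of order divisible by $p$ generate $A$, and one of them has order $p$. So there is only one of them exactly when $A=C_p$.
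\end{proof}

\subsection{First main result: nilpotent groups}

\begin{thmA}\label{thmNil}
A nilpotent \textup{SSN} group has one matrix component if and only if it occurs in the following table, which also gives that component.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\textup{(a)(i)} & G_{p,m,n}\ \text{with } n=1 \text{ or } p=m=n=2 & M_p(\qq(\xi_{p^{m-1}}))\\
\textup{(a)(ii)} & G_0\circ Z & M_p(\qq(\xi_{|Z|}))\\
\textup{(a)(iii)} & Q_8\times C_4 & M_2(\qq(\xi_4))\\
\textup{(a)(iv)} & Q_{16} & M_2(\qq)\\
\textup{(a)(v)} & D_8\circ Q_8 & M_2(\hh)\\
\textup{(b)} & Q_8\times C_p,\ p \text{ an odd prime},\ \ord_p(2)\text{ even} & M_2(\qq(\xi_p))
\end{array}
\]
In \textup{(a)(ii)}, $G_0$ is nonabelian of order $p^3$, $Z$ is a cyclic $p$-group with $|Z|>2$, and $G_0\cap Z=\ZZ(G_0)$.
\end{thmA}

\begin{proof}
Lemma~\ref{lemDedekind} settles the Dedekind groups. Any other nilpotent SSN group has a Sylow subgroup that is not Dedekind, and it equals this subgroup by Lemma~\ref{lemFactor}. If it has one matrix component, then it appears under (a) by Lemmas~\ref{lemFaithful} and~\ref{lemKernel}.

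Conversely, Lemma~\ref{lemCentre} applies to $G_{p,m,1}$ and $G_0\circ Z$, whose centers $\langle a^p\rangle$ and $Z$ have index $p^2$. These groups are not Dedekind, so the non-commutative component is not a division ring. Having prime degree $p$, it is the algebra of $p\times p$ matrices over its center. The same lemma applies to $D_8\circ Q_8$, where the component is $M_2(\qq)\otimes\hh=M_2(\hh)$. The non-commutative components of $\qq[Q_8]\otimes\qq[C_4]$ are $\hh$, $\hh$ and $\hh\otimes\qq(\xi_4)\simeq M_2(\qq(\xi_4))$.

Both $C_4\rtimes C_4$ and $Q_{16}$ have generators $a,b$ with $a^b=a^{-1}$, $b^2$ a central involution and $G/\langle b^2\rangle\simeq D_8$. The components in which $b^2=1$ are those of $4\qq\oplus M_2(\qq)$. Consider a component in which $b^2=-1$. The idempotents of $\qq[\langle a\rangle]$ are central in $\qq[G]$, so the image of $a$ generates a cyclotomic field $\qq(\xi)$. The component is therefore an image of the subring $\qq(\xi)\oplus\qq(\xi)j$ of the real quaternions, and this subring is a division ring.
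\end{proof}

\section{Non-nilpotent SSN Groups with One Matrix Component}\label{secNonNil}

We begin with the structure of the group. The two possibilities are those of \cite[Theorem~2.7]{LP16}, but Lemma~\ref{lemCore} leads to them quickly.

\begin{prop}\label{propStructure}
Let $G$ be a non-nilpotent \textup{SSN} group with one matrix component. Then $G=P\rtimes Q$, where $P$ is an elementary abelian $p$-group, $Q$ is a cyclic $p'$-group acting nontrivially, and one of the following holds\textup{:}
\begin{enumerate}
\item[(i)] $Q$ acts faithfully, and each of its nontrivial subgroups acts irreducibly\textup{;}
\item[(ii)] $|P|=p$, and $Q$ has prime power order and does not act faithfully.
\end{enumerate}
\end{prop}

\begin{proof}
If $K=1$, let $P$ be any minimal normal subgroup. It is an elementary abelian $p$-group by Lemma~\ref{lemMinimal}. If $K\neq1$, then $K$ is a $q$-group for a prime $q$, and we let $P$ be a subgroup of prime order $p\neq q$. It is normal by Corollary~\ref{corCore}(i). In both cases $P\not\subseteq K$, so $G/P$ is Dedekind.

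As $G$ is not nilpotent, it has a non-normal maximal subgroup $Q$. The core of $Q$ is $K$, so $P\not\subseteq Q$ and $G=PQ$. Then $P\cap Q$ is normal in $G$, hence trivial. Thus $G=P\rtimes Q$ with $Q$ Dedekind. Consequently a subgroup of $Q$ is normal in $G$ if and only if it centralizes $P$. In particular $\cen_Q(P)=K\neq Q$.

Suppose that $K\neq1$. Since $|P|=p$, the group $Q/K$ is cyclic, say generated by $yK$. The subgroup $\langle y\rangle$ does not centralize $P$, so it is not normal in $G$ and contains $K$. Hence $Q=\langle y\rangle$. The $q'$-part of $Q$ is normal in $G$ by Corollary~\ref{corCore}(i). It therefore lies in $K$ and is trivial. This is (ii).

Suppose that $K=1$, and let $1\neq R\leq Q$. The subgroup $[P,R]$ is nontrivial and normal in $G$, so it equals $P$. If $1\neq N\leq P$ is $R$-invariant, then property SN for $PR$ gives $NR\trianglelefteq PR$, whence $P=[P,R]\subseteq P\cap NR=N$. So $R$ acts irreducibly. Taking $R=\ZZ(Q)$, we see that $\ZZ(Q)$ generates a subfield $F$ of $\End(P)$ over which $P$ has dimension one. As $Q$ commutes with $F$, it is a subgroup of $F^\times$. This is (i).
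\end{proof}

\subsection{The subgroup $P$ is not cyclic}

The following count of orbits is that of \cite[Lemma~5.3]{JS}. We use matrix units in place of Shoda pairs.

\begin{lem}\label{lemOrbits}
Let $G=P\rtimes Q$ with $P=C_p^n$, $n\geq2$, and suppose that each nontrivial subgroup of $Q$ acts irreducibly. Then
\[\qq[G]\simeq\qq[Q]\oplus\nu\,M_{|Q|}(\qq(\xi_p)),\qquad\text{where }\nu=\frac{p^n-1}{(p-1)|Q|}.\]
\end{lem}

\begin{proof}
We have $\qq[G]\widetilde P\simeq\qq[Q]$. The element $1-\widetilde P$ is the sum of the orthogonal idempotents $\widetilde H-\widetilde P$, where $H$ runs over the $(p^n-1)/(p-1)$ maximal subgroups of $P$. No nontrivial element of $Q$ normalizes such an $H$. So $Q$ permutes these idempotents in $\nu$ regular orbits. Let $f$ be one of them and let $\varepsilon$ be the sum of its orbit, a central idempotent. Since $fyf=0$ for $1\neq y\in Q$, the elements $yfw^{-1}$ with $y,w\in Q$ form a full set of matrix units of $\qq[G]\varepsilon$, and $f\qq[G]f=\qq[P]f\simeq\qq(\xi_p)$.
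\end{proof}

\subsection{The subgroup $P$ has prime order}

Let $G=\langle x\rangle_p\rtimes\langle y\rangle_{ds}$, where $yxy^{-1}=x^r$, $d=\ord_p(r)>1$ and $p\nmid s$. The subgroup $C=\langle x\rangle\times\langle y^d\rangle$ is cyclic and normal, so the idempotents of $\qq[C]$ are central in $\qq[G]$. The algebra $\qq[C](1-\widetilde{\langle x\rangle})$ is the direct sum of the fields $E_h=\qq(\xi_p,\xi_h)$ for $h\mid s$, with $x\mapsto\xi_p$ and $y^d\mapsto\xi_h$. On $E_h$ the element $y$ induces the automorphism $\sigma$ of order $d$ that fixes $\xi_h$ and sends $\xi_p$ to $\xi_p^r$. With $F_h$ the fixed field of $\sigma$, we obtain
\begin{equation}\label{eqDec}
\qq[G]\simeq\qq[C_{ds}]\oplus\bigoplus_{h\mid s}B_h,\qquad B_h=(E_h/F_h,\sigma,\xi_h),\qquad B_1\simeq M_d(F_1).
\end{equation}
Thus $G$ has one matrix component if and only if all $B_h$ with $h>1$ are division rings. We decide this locally, which is also Amitsur's method \cite{Ami}. Here only the places above $p$ and the real places play a role.

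\begin{lem}\label{lemDivision}
Let $d>1$ and $h>1$ be powers of the same prime $q$. Then $B_h$ is a division ring if and only if $d=h=2$ or $\ord_{qh}(p)\neq\ord_h(p)$.
\end{lem}

\begin{proof}
All $m_\pp$ are powers of $q$, so by Proposition~\ref{propLocal} we must decide whether one of them equals $d$. Since $E_h=F_h(\xi_p)$, we have $m_\pp=1$ at the finite places not above $p$. At an infinite place $m_\pp\leq2$, and $m_\pp=1$ if $h>2$ because $F_h$ is then totally complex. If $d=h=2$, then $F_h$ is real, $E_h$ is not, and $\xi_h=-1$, so $m_\pp=2$. Hence an infinite place has $m_\pp=d$ exactly when $d=h=2$.

The extension $E_h/\qq(\xi_h)$ is totally and tamely ramified above $p$. So the same holds for $E_h/F_h$ at each $\pp\mid p$, and the residue field is $\ff_{p^f}$ with $f=\ord_h(p)$. As $d\mid p-1$, the group $\ff_{p^f}^\times$ modulo $d$-th powers is cyclic of order $d$. The residue of $\xi_h$, which has order $h$, generates this quotient if and only if it is not a $q$-th power. This means that $qh\nmid p^f-1$, that is, $\ord_{qh}(p)\neq f$.
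\end{proof}

\begin{prop}\label{propUnfaithful}
Let $ds=q^k$ for a prime $q$, with $s>1$. Then $G$ has one matrix component if and only if $d=q$ and one of the following holds\textup{:}
\begin{enumerate}
\item[(a)] $q$ is odd and $v_q(p-1)=1$\textup{;}
\item[(b)] $q=2$, and $k=2$ or $p\equiv5\pmod 8$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemDivision}. Since $d\mid p-1$, we have $\ord_q(p)=1$. So $B_q$ is a division ring if and only if $d=q=2$ or $v_q(p-1)=1$, and both conditions force $d=q$. Assume then that $d=q$. The algebras to be tested are $B_{q^j}$ for $1\leq j<k$.

For odd $q$, the necessary condition $v_q(p-1)=1$ gives $\ord_{q^j}(p)=q^{j-1}$ for all $j\geq1$, so it is also sufficient. For $q=2$, the algebra $B_2$ is a division ring, which settles $k=2$. Next, $B_4$ is a division ring if and only if $\ord_8(p)\neq\ord_4(p)$, that is, $p\equiv5\pmod8$. In that case $\ord_{2^j}(p)=2^{j-2}$ for all $j\geq2$, so the remaining $B_{2^j}$ are division rings too.
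\end{proof}

\subsection{Second main result: non-nilpotent groups}

\begin{thmA}\label{thmNonNil}
A non-nilpotent \textup{SSN} group has one matrix component if and only if it has one of the following forms, where $p$ and $q$ denote distinct primes\textup{:}
\begin{enumerate}
\item[(i)] $\langle x\rangle_p\rtimes\langle y\rangle_n$ with faithful action\textup{;}
\item[(ii)] $C_p^n\rtimes C_t$ with $n\geq2$ and $p^n-1=(p-1)t$, where each nontrivial subgroup of $C_t$ acts irreducibly\textup{;}
\item[(iii)] $\langle x\rangle_p\rtimes\langle y\rangle_{q^k}$ with $k\geq2$, where $y$ induces an automorphism of order $q$, and
\begin{enumerate}
\item[(a)] $q$ is odd and $v_q(p-1)=1$, or
\item[(b)] $q=2$, and $k=2$ or $p\equiv5\pmod8$.
\end{enumerate}
\end{enumerate}
The matrix component is $M_n(F)$, $M_t(\qq(\xi_p))$ and $M_q(F)$, respectively, where $F$ is the fixed field of $\xi_p\mapsto\xi_p^r$ in $\qq(\xi_p)$ and $yxy^{-1}=x^r$. In \textup{(i)} and \textup{(ii)} all other components are commutative. In \textup{(iii)} exactly $k-1$ components are non-commutative division rings.
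\end{thmA}

\begin{proof}
By Proposition~\ref{propStructure}, only the groups $P\rtimes Q$ described there need be examined. If $|P|>p$, then Lemma~\ref{lemOrbits} applies, and the condition $\nu=1$ is (ii). If $|P|=p$ and the action is faithful, then \eqref{eqDec} with $s=1$ gives (i). In the remaining case Proposition~\ref{propUnfaithful} gives (iii), and the non-commutative division components are $B_q,\dots,B_{q^{k-1}}$.
\end{proof}

\begin{remk}
In \cite{JS}, item (ii) asks that $t$ be prime and that $C_t$ act nontrivially. For prime $t$ this is equivalent to our condition. Indeed, by Maschke's theorem a nontrivial action has a nontrivial irreducible submodule. It contains an orbit of length $t>p^{n-1}$, and so it is all of $C_p^n$. However, $t$ need not be prime.
\end{remk}

\begin{exmp}\label{exmp121}
Let $P$ be the additive group of $\ff_{3^5}$, let $Q\leq\ff_{3^5}^\times$ have order $121=(3^5-1)/2$, and put $G=P\rtimes Q$. No nontrivial element of $Q$ lies in $\ff_3$, the only proper subfield. So each nontrivial subgroup of $Q$ acts irreducibly, and Lemma~\ref{lemOrbits} gives
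\[\qq[G]\simeq\qq[C_{121}]\oplus M_{121}(\qq(\xi_3)).\]
To see that $G$ is SSN, let $H\leq G$ be nonabelian. Then $H\not\subseteq P$ and $H\cap P\neq1$, so $P\subseteq H$ by irreducibility. Moreover $P$ is a self-centralizing minimal normal subgroup of $H$. Hence every nontrivial normal subgroup of $H$ contains $P\supseteq H'$, and $H$ has SN.

As $G'=P$ is non-cyclic and has composite index, $G$ is not in the list of \cite{JS}. The slip is in the last paragraph of the proof of \cite[Proposition~5.4]{JS}. There the nilpotent element is rebuilt from a subgroup $Q_1$ of $Q$, but the central idempotent is still a sum over all of $Q$. The lower bound obtained therefore concerns $|Q|$ and not $|Q_1|$. Since $G$ has ND, the assertion of primality must also be removed from \cite[Propositions~5.4 and~5.7]{JS}.
\end{exmp}

\section{Concluding Remark}

The hypothesis SSN was used at only four points: in the reduction of Theorem~\ref{thmNil} to $p$-groups, for the subgroup $H\times\langle c\rangle$ in Lemma~\ref{lemFaithful}, for $L$ in Lemma~\ref{lemKernel}, and for $PR$ in Proposition~\ref{propStructure}. In particular, the first two paragraphs of the proof of Proposition~\ref{propStructure} apply to every non-nilpotent group with one matrix component. Such a group is therefore a split extension of an elementary abelian group by a Dedekind group, and so every finite group with one matrix component is solvable.

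\end{document}
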